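\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Real Flexions of Quad Meshes with Skew Faces: A Row and Column Criterion for All Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flexible quad meshes are classified over the complex numbers, but a complex flexion need not be a motion in space. Aikyn et al.\ determined when it is one for $3\times3$ meshes of the elliptic orthodiagonal involutive type. We treat this existence problem for meshes of every type and size, with planar or skew faces. We prove that a complex flexion is real if and only if it is real on one moving row and on one moving column of vertices. The row and the column can be chosen freely and are tested separately. For all $3\times3$ meshes, and for meshes of any size with planar faces, this gives explicit inequalities in the angles of the faces. In particular, such a mesh is a mechanism as soon as it has a complex flexion moving some row and some column and can be assembled in one non-degenerate position. Examples show that the row cannot be shortened, and that the last statement fails for $3\times4$ meshes with skew faces.
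\end{abstract}
\maketitle

\section{Introduction}

Quad meshes that move while their faces stay rigid are used in transformable architecture, rigid origami and meta-materials. Such mechanisms are overconstrained, so they are usually found by algebra: one writes polynomial equations for the dihedral angles and looks for faces for which these equations have a curve of solutions. This is done over $\C$. A designer needs real dihedral angles, and the curve may contain none. The present work is about this last step, from a complex flexion to a motion in $\R^3$.

\subsection{Prior work}

The study of flexible $3\times3$ meshes goes back to Bricard \cite{Br}, Sauer and Graf \cite{SG} and Kokotsakis \cite{Ko}; see also Stachel \cite{St}. Izmestiev \cite{Iz} classified those with planar faces by means of the complexified configuration space, and left open when its real part is non-empty \cite[Section~3]{Iz}. Apart from the classical families, this has been settled for the orthodiagonal anti-involutive type by Erofeev and Ivanov \cite{EI}, and for the equimodular elliptic type by Nurmatov et al.\ \cite{N1,N2}.

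The first flexible meshes with skew faces are due to Nawratil \cite{Na}. Aikyn, Liu, Lyakhov, Rist, Pottmann and Michels \cite{A} constructed the skew orthodiagonal involutive (OI) type. Their global existence theorem \cite[Theorem~4.5]{A} is our starting point. It concerns $3\times3$ meshes of elliptic OI type whose vertices satisfy a local existence condition, and it characterizes real flexibility by the signs of the involution factors and by two inequalities. The later classifications of skew meshes by Liu, Ouyang and Michels \cite{LOM} and by Liu \cite{L} work over $\C$.

Larger meshes have been stitched together from $3\times3$ blocks, for example by He and Guest \cite{HG}. Izmestiev, Nawratil, Samareh Rad and Sharifmoghaddam \cite{INSS}, correcting a statement in \cite{SBH}, proved that an assembled mesh with planar faces, no two adjacent ones coplanar, is flexible if all its $3\times3$ submeshes are. That result starts from real motions of all the blocks, whereas we start from a complex curve.

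\subsection{Our contribution}

We remove from the existence theorem of \cite{A} the assumptions on the type, the ellipticity, the local existence and the size of the mesh. By Theorem~\ref{thm:main}, \emph{a complex flexion is real if and only if it is real on one moving row and on one moving column}. The two need not be known to be real at the same time, and nothing is assumed about the other vertices.

For $3\times3$ meshes, and for meshes of any size with planar faces, the test becomes an elementary inequality (Theorem~\ref{thm:explicit}). It decides real flexibility for every non-trivial class of \cite{Iz,LOM,L}, and the inequalities of \cite{A} are a special case of it.

The proof uses no classification. Its idea is that a minimal counterexample would have to contain orthodiagonal vertices with involutive couplings along two of its sides. We can then compute with the factorized equations of \cite{Iz,A}.

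\subsection{Overview}

Section~\ref{sec:vertex} describes a single vertex. Section~\ref{sec:mesh} defines complex flexions and studies couplings and rows. The existence theorem and its consequences are in Section~\ref{sec:real}, and examples showing their sharpness are in Section~\ref{sec:examples}. The existence theorem is proved in \ref{app}.

\section{Configuration space of a vertex}\label{sec:vertex}

A \emph{mesh} is a collection of $(p+1)\times(q+1)$ rigid quadrilaterals, planar or skew, to be joined by hinges in the pattern of a square grid. Corresponding edges have equal lengths. We do not assume that the mesh can be assembled in $\R^3$. As in \cite{A}, self-intersections are allowed.

\subsection{Notations}

The interior vertices are $A_{ij}$, where $i=1,\dots,p$ runs from top to bottom and $j=1,\dots,q$ from left to right. At such a vertex let $E,N,W,S$, in this cyclic order, be the unit vectors along the hinges that point east, north, west and south in the grid. The \emph{planar angles}
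\[
\alpha=\angle(N,W),\quad \beta=\angle(N,E),\quad \gamma=\angle(S,E),\quad \delta=\angle(S,W)
\]
are given by the faces and lie in $(0,\pi)$. For three consecutive vectors $a,b,c$, the exterior dihedral angle $\phi_b$ is defined by
\begin{equation}\label{eq:dihedral}
\cos\phi_b=\frac{(a,b)(b,c)-(a,c)}{\sin\angle(a,b)\,\sin\angle(b,c)},\qquad
\sin\phi_b=\frac{\det(a,b,c)}{\sin\angle(a,b)\,\sin\angle(b,c)}.
\end{equation}
We call $\phi_E,\phi_N,\phi_W,\phi_S$ the east, north, west and south angles.

We also admit $E,N,W,S\in\C^3$, with the same prescribed values of the bilinear scalar product. A \emph{position} of the vertex is such a quadruple up to $SO(3,\C)$. An angle $\phi$ is then a point $(\cos\phi,\sin\phi)$ of the complex unit circle, and we write
\[
\hat\phi=(1,\cos\phi,\sin\phi)^T .
\]
An angle is \emph{real} if $\hat\phi$ is, and a position is real if its four angles are.

\subsection{Spherical image}

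The four vectors form a spherical quadrilateral with sides $\alpha,\beta,\gamma,\delta$. After a rotation we may assume that $W$ and $S$ are fixed real vectors. Put
\[
\mathbf t_W=\frac{W\cos\delta-S}{\sin\delta},\qquad \mathbf t_S=\frac{S\cos\delta-W}{\sin\delta},\qquad \mathbf n=\frac{W\times S}{\sin\delta}.
\]
By \eqref{eq:dihedral},
\begin{equation}\label{eq:NE}
\begin{aligned}
N&=W\cos\alpha+(\mathbf t_W\cos\phi_W+\mathbf n\sin\phi_W)\sin\alpha,\\
E&=S\cos\gamma+(\mathbf t_S\cos\phi_S+\mathbf n\sin\phi_S)\sin\gamma .
\end{aligned}
\end{equation}
The remaining condition $(N,E)=\cos\beta$ is Bricard's equation \cite{Br}, in the form
\begin{equation}\label{eq:bricard}
\hat\phi_W^{\,T}G\,\hat\phi_S=0,\qquad
G=\begin{pmatrix}
\cos\alpha\cos\gamma\cos\delta-\cos\beta&-\cos\alpha\sin\gamma\sin\delta&0\\
-\sin\alpha\cos\gamma\sin\delta&-\sin\alpha\sin\gamma\cos\delta&0\\
0&0&\sin\alpha\sin\gamma
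\end{pmatrix}.
\end{equation}
Computing $(N,S)$ in two ways gives
\begin{equation}\label{eq:cos}
\cos\alpha\cos\delta-\sin\alpha\sin\delta\cos\phi_W=\cos\beta\cos\gamma-\sin\beta\sin\gamma\cos\phi_E .
\end{equation}
These equations and the next lemma remain valid when the four directions are permuted by a symmetry of the square. A reflection changes the signs of all dihedral angles, which affects none of the statements.

\begin{lemma}\label{lem:vertex}
\leavevmode
\begin{enumerate}
\item[(a)] Every solution $(\phi_W,\phi_S)$ of \eqref{eq:bricard} belongs to exactly one position. This position is real if $\phi_W$ and $\phi_S$ are real.
\item[(b)] If $\phi_W$ and $\phi_E$ are real and $\sin\phi_W\neq0$, then the position is real.
\item[(c)] If $\phi_W$ is real, $\sin\phi_W\neq0$, and one position with this west angle is real, then all of them are.
\item[(d)] Suppose that in a family of positions $\phi_S$ is constant and $\phi_W$ takes infinitely many values. Then $\phi_S\in\{0,\pi\}$, $E=\pm W$ and $\phi_E=\mp\phi_W$, with a fixed sign.
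\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:NE}.

In (b), the vectors $N$ and $S$ are real and independent. They determine $E$ through the real numbers $(E,N)$, $(E,S)$ and $\det(S,E,N)$.

In (c), equation \eqref{eq:bricard} defines a real line in the plane of $(\cos\phi_S,\sin\phi_S)$, since the coefficient of $\sin\phi_S$ is not zero. It meets the circle in at most two points, and non-real ones come in conjugate pairs.

In (d) we have $G\hat\phi_S=0$, because three distinct vectors $\hat\phi_W$ span $\C^3$. Hence $\sin\phi_S=0$. The vector $E$ is fixed and $(N,E)$ does not depend on $\phi_W$. By \eqref{eq:NE}, $E$ is orthogonal to $\mathbf t_W$ and $\mathbf n$, so $E=\pm W$. Now \eqref{eq:dihedral} gives $\phi_E=\mp\phi_W$.
\end{proof}

\subsection{Orthodiagonal quadrilateral}

A vertex is \emph{orthodiagonal} if $\cos\alpha\cos\gamma=\cos\beta\cos\delta$. Since
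\[
\det G=\sin^2\alpha\,\sin^2\gamma\,(\cos\beta\cos\delta-\cos\alpha\cos\gamma),
\]
this happens exactly when $G$ is singular.

\begin{definition}
A \emph{slope function} is a function $f(\phi)=(a_0+a_1\cos\phi)/\sin\phi$ with real $(a_0,a_1)\neq(0,0)$. We put $d(f)=a_0^2-a_1^2$.
\end{definition}

The angle $\phi$ lies on the line $a_0+a_1\cos\phi=f(\phi)\sin\phi$. If $f(\phi)$ is real, this line has distance $|a_0|/\sqrt{a_1^2+f(\phi)^2}$ from the origin. Therefore, for $\sin\phi\neq0$,
\begin{equation}\label{eq:real}
\phi\text{ is real}\iff f(\phi)\text{ is real and }f(\phi)^2\ge d(f).
\end{equation}

Slope functions are the trigonometric form of the expressions $x+\lambda/x$ of \cite{Iz,A}. The factorization in the next lemma is that of \cite[Corollary~4.15]{Iz}, written so as to include (anti)deltoids. Inequality \eqref{eq:product} reflects the fact that orthodiagonal quadrilaterals always exist \cite[Lemma~6.4]{EI}.

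\begin{lemma}\label{lem:ortho}
For an orthodiagonal vertex whose planar angles are not all right, there are slope functions $f,g,\tilde f,\tilde g$ such that
\begin{equation}\label{eq:factor}
f(\phi_W)\,g(\phi_S)=1,\qquad \tilde f(\phi_E)\,\tilde g(\phi_S)=1
\end{equation}
whenever the sines involved are non-zero, and
\begin{gather}
d(f)\,d(g)<1,\qquad d(\tilde f)\,d(\tilde g)<1,\label{eq:product}\\
\tilde g^{\,2}=\frac{\sin^2\gamma}{\sin^2\delta}\,\bigl(g^2-d(g)\bigr).\label{eq:affine}
\end{gather}
\end{lemma}

\begin{proof}
The matrix $\left(\begin{smallmatrix}\cos\alpha&\cos\beta\\ \cos\delta&\cos\gamma\end{smallmatrix}\right)$ has rank one. So there are real non-zero pairs $(u_N,u_S)$ and $(v_W,v_E)$ with
\[
\cos\alpha=u_Nv_W,\quad\cos\beta=u_Nv_E,\quad\cos\gamma=u_Sv_E,\quad\cos\delta=u_Sv_W .
\]
Equation \eqref{eq:bricard} then reads
\begin{multline}\label{eq:factored}
(u_N\sin\delta+u_S\sin\alpha\cos\phi_W)(v_E\sin\delta+v_W\sin\gamma\cos\phi_S)\\
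=\sin\alpha\sin\gamma\sin\phi_W\sin\phi_S .
\end{multline}
We put
\[
f=\frac{u_N\sin\delta+u_S\sin\alpha\cos\phi}{\sin\alpha\sin\phi},\qquad
g=\frac{v_E\sin\delta+v_W\sin\gamma\cos\phi}{\sin\gamma\sin\phi}.
\]
Exchanging $W\leftrightarrow E$, $\alpha\leftrightarrow\beta$, $\gamma\leftrightarrow\delta$ defines $\tilde f$ and $\tilde g$, and \eqref{eq:factor} follows. We find $d(f)=(u_N^2-u_S^2)/\sin^2\alpha$ and $d(g)=(v_E^2-v_W^2)/\sin^2\gamma$. Hence
\[
1-d(f)d(g)=\frac{\sin^2\beta\,\sin^2\delta}{\sin^2\alpha\,\sin^2\gamma}>0,
\]
and likewise for $\tilde f,\tilde g$. Finally, \eqref{eq:affine} is the identity
\[
(b_0+b_1\cos\phi)^2-(b_0^2-b_1^2)\sin^2\phi=(b_1+b_0\cos\phi)^2
\]
with $b_0=v_E\sin\delta/\sin\gamma$ and $b_1=v_W$.
\end{proof}

Equation \eqref{eq:factored} determines the pair $(f,g)$ up to $(\kappa f,g/\kappa)$ with $\kappa\in\R\setminus\{0\}$. If all four planar angles are right, \eqref{eq:bricard} becomes $\sin\phi_W\sin\phi_S=0$.

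\section{Composition of vertices to a mesh}\label{sec:mesh}

\subsection{Configuration space of a mesh}

A hinge joining two interior vertices carries an angle $\phi$ at its left or upper end and an angle $\psi$ at its other end. They satisfy
\begin{equation}\label{eq:twist}
\psi=\phi+\theta ,
\end{equation}
where the real constant $\theta$ depends only on the two adjacent faces. In the notation of \cite{A}, $\theta=\tau+\zeta$. We call $\theta$ the \emph{twist}, and the hinge \emph{twisted} if $\sin\theta\neq0$. A mesh with planar faces has no twisted hinges.

The \emph{configuration space} $X$ consists of all choices of positions of the vertices that satisfy \eqref{eq:twist}. In the coordinates $\cos\phi,\sin\phi$ it is an affine algebraic set, invariant under complex conjugation. Because the grid is simply connected, its real points are the assemblies of the mesh in $\R^3$ up to rigid motions. We call a real point \emph{non-degenerate} if none of its angles is $0$ or $\pi$.

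\begin{definition}
A \emph{complex flexion} is an irreducible algebraic curve $Z\subset X$. It is \emph{real on} a set of vertices if infinitely many of its points are real at all vertices of this set. It is \emph{real} if it is real on the set of all vertices.
\end{definition}

A non-constant rational function on $Z$ takes each value finitely often and omits only finitely many values. We use this throughout.

A \emph{row} is a set $\{A_{i1},\dots,A_{iq}\}$, and a \emph{column} is a set $\{A_{1j},\dots,A_{pj}\}$. By \eqref{eq:cos} and \eqref{eq:twist}, the east and west angles of a row are either all constant on $Z$ or all non-constant. In the second case the row \emph{moves}. For columns we use the north and south angles. We call $Z$ \emph{essential} if some row and some column move, and \emph{proper} if all of them do. By Lemma~\ref{lem:vertex}(d), a flexion that is not essential merely folds the mesh about straight lines of hinges.

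If $Z$ is real, it contains a real analytic arc, which is a motion of the mesh in $\R^3$. Conversely, consider an analytic motion in which some row and some column move. Every moving row crosses every moving column, so by \eqref{eq:bricard}, \eqref{eq:cos} and \eqref{eq:twist} all angles are algebraic over one of them. The Zariski closure of the motion is therefore an essential complex flexion, and it is real.

\subsection{Involutive coupling}

The following lemma shows that non-real angles force an involutive coupling. It is a real counterpart of \cite[Lemma~3.2]{A}. Primes refer to the vertex $A'$.

\begin{lemma}\label{lem:coupling}
Let $A$ and $A'$ be vertices, neither with four right angles, and let $A$ be orthodiagonal. Link the east angle $\phi$ of $A$ to the west angle $\psi$ of $A'$ by $\psi=\pm\phi+\theta$, with a fixed sign and a real constant $\theta$. Consider the positions of the pair in which $\phi$ is not real, the south angles $\chi,\chi'$ are real, and $\sin\chi\ne0$. Suppose that $\chi'$ takes at least three values in these positions. Then $A'$ is orthodiagonal, $\sin\theta=0$, and
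\[
f'(\psi)=\kappa\,\tilde f(\phi)
\]
identically in $\phi$, for a real constant $\kappa\neq0$.
\end{lemma}

\begin{proof}
Write $\tilde f=(a_0+a_1\cos\phi)/\sin\phi$ and take one of the given positions. The number $\tilde f(\phi)=1/\tilde g(\chi)$ is real while $\phi$ is not. By \eqref{eq:real} we get $d(\tilde f)>0$, so $a_0\neq0$.

The vectors $\operatorname{Re}\hat\phi$ and $\operatorname{Im}\hat\phi$ are independent. They span the plane $a_0x_0+a_1x_1=\tilde f(\phi)x_2$ in $\R^3$, which contains the fixed vector $(a_1,-a_0,0)^T$. Applying the real linear map that sends $\hat\phi$ to $\hat\psi$, we see that
\[
o=(a_1,\,-a_0\cos\theta,\,-a_0\sin\theta)^T
\]
lies in the span of $\operatorname{Re}\hat\psi$ and $\operatorname{Im}\hat\psi$. The real vector $G'\hat\chi'$ is orthogonal to $\hat\psi$, hence to $o$. This holds for three values of $\chi'$, so $o^TG'=0$.

Thus $G'$ is singular and $A'$ is orthodiagonal. The third column of $G'$ gives $\sin\theta=0$. By \eqref{eq:factored}, the first two columns show that the coefficients of $f'$ are proportional to $(a_0,a_1\cos\theta)$. Since $\cos\psi=\cos\theta\cos\phi$ and $\sin\psi=\pm\cos\theta\sin\phi$, the last claim follows.
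\end{proof}

\subsection{Real positions of a row}\label{sec:rows}

Consider a row with $q\geq2$ vertices, and suppose that at most one of the hinges joining them is twisted. Choose one of these hinges so that all others are untwisted, and let $\phi$ and $\psi=\phi+\theta$ be its two angles.

By \eqref{eq:cos} and \eqref{eq:twist}, the cosines of the east and west angles at the vertices to the left of this hinge are real non-constant affine functions of $\cos\phi$. Let $I\subset(-1,1)$ be the open interval of values of $\cos\phi$ for which all of them lie in $(-1,1)$. The vertices to the right define an interval $I'$ for $\cos\psi$ in the same way. If the intervals are non-empty, write
\[
\arccos I=(m-r,\,m+r),\qquad \arccos I'=(m'-r',\,m'+r').
\]
The \emph{overlap condition} for the row is
\begin{equation}\label{eq:overlap}
I\neq\emptyset,\qquad I'\neq\emptyset,\qquad \min_{\pm,\pm}\ \operatorname{dist}(\theta\pm m\pm m',\,2\pi\Z)<r+r' .
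\end{equation}
For $\theta=0$ it says that $I\cap I'\neq\emptyset$. The same definition applies to columns. The affine relations between the cosines along a row were also used in the first counterexample of \cite{INSS}.

\begin{proposition}\label{prop:row}
Let a row have at most one twisted hinge, and let it move in a complex flexion $Z$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $Z$ is real on the row;
\item[(b)] the row has a real position in which no east or west angle is $0$ or $\pi$;
\item[(c)] the overlap condition \eqref{eq:overlap} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Only finitely many points of $Z$ have an east or west angle of the row equal to $0$ or $\pi$, so (a) implies (b).

Let $U$ be the open set of real $\phi$ with $\cos\phi\in I$ and $\cos(\phi+\theta)\in I'$. These two requirements describe arcs of radius $r$ about $\pm m$ and arcs of radius $r'$ about $-\theta\pm m'$. Hence (c) is equivalent to $U\neq\emptyset$. A position as in (b) has $\phi\in U$, so (b) implies (c).

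If $\phi\in U$, then all east and west angles of the row have cosines in $(-1,1)$. By Lemma~\ref{lem:vertex}(b), \emph{every} position of the row with this $\phi$ is real. As $\phi$ omits only finitely many values on $Z$, (c) implies (a).
\end{proof}

\section{Real flexions}\label{sec:real}

\subsection{Existence}

\begin{theorem}[Global existence]\label{thm:main}
Let $Z$ be a complex flexion of a mesh of any size, with planar or skew faces. Choose any row and any column that move in $Z$. Then $Z$ is real if and only if it is real on this row and real on this column.
\end{theorem}

The proof is an induction on the size of the mesh and is given in \ref{app}. Together with Proposition~\ref{prop:row}, the theorem yields a criterion that involves only the faces and not the curve $Z$.

\begin{theorem}\label{thm:explicit}
Let $p,q\ge2$, and suppose that each row and each column contains at most one twisted hinge. This holds for every $3\times3$ mesh and for every mesh with planar faces. For a proper complex flexion $Z$ the following are equivalent:
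\begin{enumerate}
\item[(a)] $Z$ is real;
\item[(b)] the mesh has a non-degenerate real position, not necessarily on $Z$;
\item[(c)] the overlap condition holds for all rows and all columns;
\item[(d)] the overlap condition holds for one row and one column.
\end{enumerate}
If $Z$ is only essential, then (b) still implies (a), and (a) is equivalent to the overlap condition for one moving row and one moving column.
\end{theorem}

\begin{proof}
All but finitely many real points of a proper flexion are non-degenerate, so (a) implies (b). Proposition~\ref{prop:row} shows that (b) implies (c), and (c) contains (d). Proposition~\ref{prop:row} and Theorem~\ref{thm:main} show that (d) implies (a). For an essential flexion, apply the same two results to a moving row and a moving column.
\end{proof}

So for these meshes, either all proper complex flexions are real or none is. The motion provided by (b) need not pass through the given position. Non-degeneracy cannot be dropped from (b), as the first counterexample of \cite{INSS} shows.

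\subsection{Meshes with $3\times3$ faces}

For $p=q=2$, the two rows and two columns correspond to the four edges of the central face. Fix such an edge and one of its endpoints. Denote by $\alpha,\delta$ the planar angles there that are adjacent to the edge, and by $\beta,\gamma$ the other two. By \eqref{eq:cos}, the interval belonging to this endpoint is
\begin{equation}\label{eq:interval}
I=(-1,1)\cap\left(\frac{\cos\alpha\cos\delta-\cos(\beta-\gamma)}{\sin\alpha\sin\delta},\ \frac{\cos\alpha\cos\delta-\cos(\beta+\gamma)}{\sin\alpha\sin\delta}\right).
\end{equation}

\begin{corollary}\label{cor:33}
Suppose that the four Bricard equations of a $3\times3$ mesh have an irreducible complex curve of solutions on which none of the four central dihedral angles is constant. Choose two adjacent edges of the central face. Then the curve contains a real motion if and only if \eqref{eq:overlap} holds at these two edges, with the intervals \eqref{eq:interval}.
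\end{corollary}

\begin{proof}
In the usual coordinates $\tan(\phi/2)\in\C\mathrm P^1$, remove the finitely many points with a coordinate $\pm\sqrt{-1}$. By Lemma~\ref{lem:vertex}(a), what remains is a proper complex flexion. Now apply Theorem~\ref{thm:explicit}.
\end{proof}

\begin{remark}
We recover the inequalities of \cite[Theorem~4.5]{A}, using the notation $\lambda_i,\mu_i,\nu_i,t_i$ of that paper. Let $t_2=\tan\theta\neq0$ and $\mu_1,\mu_2>0$ in a mesh of elliptic OI type. Then $\lambda_1=\lambda_2=-1$, which means $\alpha=\beta=\pi/2$ at both ends of the edge. Formula \eqref{eq:interval} gives $m=m'=\pi/2$ and $\sin r=\sin\gamma_1/\sin\delta_1$, that is, $\tan r=|\nu_1|/(4\sqrt{\mu_1})$. Likewise $\tan r'=|\nu_2|/(4\sqrt{\mu_2})$. The overlap condition becomes $\operatorname{dist}(\theta,\pi\Z)<r+r'$, or
\[
16\sqrt{\mu_1\mu_2}-|\nu_1\nu_2|<\frac{4|\nu_2|\sqrt{\mu_1}+4|\nu_1|\sqrt{\mu_2}}{|t_2|}.
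\]
The second inequality of that theorem arises in the same way at the adjacent edge.
\end{remark}

\section{Construction of examples}\label{sec:examples}

\subsection{The whole row is needed}

The test on the row in Theorem~\ref{thm:main} can neither be omitted nor be replaced by tests on shorter parts of the row. By symmetry, the same holds for the column.

\begin{proposition}\label{prop:long}
For all $p,q\geq2$ there is a mesh with planar faces that has no real position, but has an essential complex flexion which is real outside the first column and also real outside the last column.
\end{proposition}

\begin{proof}
Let all twists be zero. In the first row, take as $(\alpha,\beta,\gamma,\delta)$
\[
\Bigl(\frac\pi8,\frac\pi2,\frac\pi2,\frac\pi4\Bigr)\text{ at }A_{11},\qquad
\Bigl(\frac\pi2,\frac\pi8,\frac{3\pi}4,\frac\pi2\Bigr)\text{ at }A_{1q},
\]
and four angles $\pi/3$ at every other vertex. By \eqref{eq:cos}, all hinges between these vertices have the same cosine $c$. A real position of $A_{11}$ requires $c\in[-\cos\frac\pi8,-\cos\frac{3\pi}8]$, and one of $A_{1q}$ requires $c\in[\cos\frac{3\pi}8,\cos\frac\pi8]$. So the row has no real position.

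The row has a complex position for every $c\in(-1,1)$, hence a curve of positions along which it moves. The end vertices do not allow $E=\pm W$, so their south angles are non-constant by Lemma~\ref{lem:vertex}(d). By Lemma~\ref{lem:vertex}(b), the curve is real on the row without $A_{11}$, and also on the row without $A_{1q}$.

We now use the classical translational construction, cf.\ \cite{St,HG}. Each further row is obtained from the previous one by $(N,E,S,W)\mapsto(-S,E,-N,W)$ at every vertex. The interior faces are then trapezoids, which exist if their heights are small. By \eqref{eq:dihedral}, the angles change by
\[
(\phi_N,\phi_E,\phi_S,\phi_W)\mapsto(\phi_S,-\phi_E,\phi_N,-\phi_W).
\]
So \eqref{eq:twist} holds at all hinges. The curve extends to a complex flexion of the mesh, and a column is real whenever its top vertex is.
\end{proof}

\subsection{A rigid mesh with a complex flexion}

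The hypothesis of Theorem~\ref{thm:explicit} cannot be relaxed to two twisted hinges per row.

\begin{proposition}\label{prop:rigid}
There is a $3\times4$ mesh with a proper complex flexion and a non-degenerate real position that has only finitely many real positions.
\end{proposition}

\begin{proof}
Let $p=2$ and $q=3$, and let the three hinges between the two rows have twist zero.

\emph{The middle column.} At $A_{12}$ take $\beta=\delta=a$ and $\alpha=\gamma=b$, where $a\neq b$. With $x=\tan(\phi_W/2)$ and $y=\tan(\phi_S/2)$, equation \eqref{eq:bricard} becomes
\[
\sin(b-a)\,(xy)^2-2\sin b\;xy+\sin(a+b)=0 .
\]
The equation for $\phi_E$ is obtained by exchanging $a$ and $b$, and \eqref{eq:cos} gives $\phi_E=\pm\phi_W$. So the vertex has two modes:
\[
\text{I:}\quad xy=\frac{1-\tan\frac a2\tan\frac b2}{1+\tan\frac a2\tan\frac b2},\ \ \phi_E=\phi_W;\qquad
\text{II:}\quad xy=\frac{\tan\frac b2+\tan\frac a2}{\tan\frac b2-\tan\frac a2},\ \ \phi_E=-\phi_W .
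\]
At $A_{22}$ take $\alpha=\gamma=a'$ and $\beta=\delta=b'$. The same formulas hold with $a',b'$ for its angles $\phi_W',\phi_E'$, for $x'=\tan(\phi_W'/2)$ and for the same $y$. Choose
\[
\tan\tfrac a2=1,\quad\tan\tfrac b2=3,\quad\tan\tfrac{a'}2=\sqrt{21/5},\quad\tan\tfrac{b'}2=\sqrt{15/7}.
\]
Then $xy=x'y=-1/2$ in mode I, while $xy=2$ and $x'y=-6$ in mode II.

\emph{The outer columns.} At $A_{13}$ take $\alpha=\beta=\pi/2$, $\delta=\pi-(b+b')/2$, and $\gamma=\varepsilon$ small. Let $A_{23}$ be its mirror image under $N\leftrightarrow S$. The right interior face has angle sum $2\pi$, and we take it planar and convex. Let $\chi$ be the angle on the hinge $A_{13}A_{23}$. Both west angles satisfy
\begin{equation}\label{eq:outer}
(\cos\varepsilon\sin\delta+\sin\varepsilon\cos\delta\cos\chi)\cos\phi=\sin\varepsilon\sin\chi\sin\phi .
\end{equation}
For real $\chi$ the bracket is positive. Together with \eqref{eq:cos}, this shows that the column has a real position exactly when the two west angles agree modulo $\pi$ and lie in the short arc $|\cos\phi|\le\sin\varepsilon/\sin\delta$ of $\R/\pi\Z$. The left column is built symmetrically, with $a,a'$ in place of $b,b'$.

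The top and bottom faces may be skew, so we can prescribe the twists within the rows. We give both rows the same twists. We choose them so that, measured at the middle vertices, the two short arcs become arcs $J_W,J_E\subset\R/\pi\Z$ that contain $\pi/3$ and $-\pi/3$, respectively, as interior points different from their centres. For small $\varepsilon$ the arcs are disjoint.

\emph{The complex flexion.} Put both middle vertices in mode I, so that $\phi_W=\phi_W'=\phi_E=\phi_E'$ is a free parameter. In each outer column the two vertices then impose the same equation \eqref{eq:outer} on $\chi$. This gives a proper complex flexion.

\emph{The real positions.} These require $\phi_W\equiv\phi_W'\in J_W$ and $\phi_E\equiv\phi_E'\in J_E$ modulo $\pi$. The arcs are disjoint, so both middle vertices are in mode II and $x\neq0,\infty$. Hence $x'=-3x\neq x$, and $\phi_W\equiv\phi_W'$ forces $xx'=-1$. The only solution is
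\[
\phi_W=\pi/3,\qquad\phi_W'=-2\pi/3,\qquad\phi_E=-\pi/3,\qquad\phi_E'=2\pi/3,
\]
and it extends to the outer columns in finitely many ways.

These positions are non-degenerate. At the middle vertices, $y=2\sqrt3$ and opposite angles have equal cosines. At an outer vertex, the east and west angles differ from $0,\pi$ because we are in the interior of a short arc. We are not at its centre, so $\sin\chi\neq0$ by \eqref{eq:outer}. Hence $E\neq\pm W$, and the fourth angle, whose cosine is $-(E,W)$, also differs from $0,\pi$.
\end{proof}

\section{Conclusion}

The passage from complex to real flexions of a quad mesh is decided on one row and one column. For $3\times3$ meshes and for meshes with planar faces, the overlap condition turns any classification of proper complex flexions into a real one.

For rows with several twisted hinges we have no closed formula, and Proposition~\ref{prop:rigid} shows that it no longer suffices to know that the row can move. We have not considered self-intersections or meshes with combinatorial singularities.

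\appendix
\section{Proof of the existence theorem}\label{app}

Necessity is clear. We prove sufficiency by induction on $p+q$. For $p=1$ or $q=1$ there is nothing to prove, so let $p,q\geq2$. After reflecting the grid, we may assume that the chosen row has index $i_0\geq2$ and that the chosen column is not the first one.

Delete the first row of vertices. The Zariski closure of the projection of $Z$ is a complex flexion of the smaller mesh. The chosen row and the rest of the chosen column move in it, and it is real on both. By induction it is real. The projection misses only finitely many of its points, so $Z$ contains an infinite set $Z_1$ of points that are real outside the first row. In the same way, $Z$ contains an infinite set $Z_2$ of points that are real outside the first column.

Suppose that $Z$ is not real. Then we may assume that no point of $Z_1\cup Z_2$ is real. From now on we also disregard the finitely many points of $Z$ at which a non-constant angle equals $0$ or $\pi$. Let $\phi$ and $\chi$ be the east and south angles at $A_{11}$.

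\medskip\noindent
\emph{Step 1: the first row and the first column move.}
At a point of $Z_1$, all south angles of the first row are real by \eqref{eq:twist}. If the angle on some hinge $A_{1j}A_{1,j+1}$ were real, Lemma~\ref{lem:vertex}(a), applied from vertex to vertex, would make the whole row real. So none of these angles is real.

In particular, $\chi$ is real and $\phi$ is not real on $Z_1$. Symmetrically, $\phi$ is real and $\chi$ is not real on $Z_2$. Hence neither $\phi$ nor $\chi$ is constant.

\medskip\noindent
\emph{Step 2: the vertex $A_{11}$ is orthodiagonal.}
Let $Y$ be the set of all $z\in Z$ for which there is a point $z^*\in X$ that agrees with $z$ outside the first column and has a different value of $\chi$. This set is constructible, being the projection of a constructible set. It contains $Z_2$, where we can take $z^*=\bar z$. An infinite constructible subset of an irreducible curve has finite complement, so we can choose $z\in Y\cap Z_1$.

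By \eqref{eq:twist}, the points $z$ and $z^*$ have the same east angles in the first column. Those at $A_{21},\dots,A_{p1}$ are real. Row $i_0$ moves, so the east angle at $A_{i_01}$ has non-zero sine. As $z$ is real at $A_{i_01}$, so is $z^*$, by Lemma~\ref{lem:vertex}(c). Going upwards with Lemma~\ref{lem:vertex}(a), we find that $z^*$ is real at all of $A_{i_01},\dots,A_{21}$. Therefore its south angle $\chi^*$ at $A_{11}$ is real.

Let $G$ be the matrix of Bricard's equation for the east and south angles at $A_{11}$. We have
\[
\hat\phi^{\,T}G\hat\chi=\hat\phi^{\,T}G\hat\chi^*=0,
\]
where $\chi\neq\chi^*$ are real and $\phi$ is not. So $G$ maps the plane spanned by $\hat\chi,\hat\chi^*$ into the line orthogonal to $\operatorname{Re}\hat\phi$ and $\operatorname{Im}\hat\phi$. Hence $\det G=0$.

\medskip\noindent
\emph{Step 3: one inequality controls the first row.}
Let $B_1=A_{11},B_2,\dots,B_k$ be, from left to right, the vertices of the first row whose columns move. None of them has four right angles, since both its west and its south angle are non-constant. At every other vertex of the first row, Lemma~\ref{lem:vertex}(d) shows that the south angle is real and that $\phi_E=\pm\phi_W$. So the east angle of $B_j$ and the west angle of $B_{j+1}$ are linked as in Lemma~\ref{lem:coupling}.

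By Step~1, the points of $Z_1$ supply the positions required in that lemma. Starting from Step~2, we apply it for $j=1,\dots,k-1$ in turn. It follows that all $B_j$ are orthodiagonal. Regard their slope functions $f_j,g_j,\tilde f_j,\tilde g_j$ as rational functions on $Z$. Then $f_{j+1}=\kappa_j\tilde f_j$, and by \eqref{eq:factor}
\[
g_{j+1}=\tilde g_j/\kappa_j,\qquad \kappa_j\in\R\setminus\{0\}.
\]
Put $T=\tilde g_1^{\,2}$. By the last relation and \eqref{eq:affine}, all $g_j^2$ and $\tilde g_j^{\,2}$ with $j\geq2$ are real affine functions of $T$ with positive slope.

Let $T_0$ be the value of $T$ at a point of $Z_2$. At this point $\tilde g_1=1/\tilde f_1(\phi)$ is real and $\chi$ is not. So \eqref{eq:real} gives
\[
0<T_0<d(\tilde g_1).
\]
The vertices $B_2,\dots,B_k$ are real at this point, so the affine functions above are non-negative at $T_0$. They are therefore positive for $T>T_0$. For such $T$ and $j\geq2$, the value $g_j$ is real, and $g_j^2>d(g_j)$ by \eqref{eq:affine}. By \eqref{eq:real}, the south angle at $B_j$ is real. If moreover $T>d(\tilde g_1)$, then $\chi$ is real as well. We have shown that $d(\tilde g_1)>0$ and that, at points of $Z$,
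\begin{equation}\label{eq:rowineq}
\tilde g_1^{\,2}>d(\tilde g_1)\quad\Longrightarrow\quad\text{all south angles of the first row are real.}
\end{equation}

\medskip\noindent
\emph{Step 4: conclusion.}
The inequality in \eqref{eq:rowineq} is unchanged if the slope function is rescaled. Exchanging rows and columns in Step~3 therefore shows that $d(\tilde f_1)>0$ and
\begin{equation}\label{eq:colineq}
\tilde f_1^{\,2}>d(\tilde f_1)\quad\Longrightarrow\quad\text{all east angles of the first column are real.}
\end{equation}
Since $\tilde f_1^{\,2}=1/T$, both inequalities hold when
\[
d(\tilde g_1)<T<\frac1{d(\tilde f_1)} .
\]
This interval is non-empty by \eqref{eq:product}. The function $T$ is not constant on $Z$, because $\chi$ is not. So $T$ lies in this interval at infinitely many points of $Z$.

At each of these points, Lemma~\ref{lem:vertex}(a) shows first that $A_{11}$ is real, and then, by \eqref{eq:rowineq} and \eqref{eq:colineq}, that the first row and the first column are real. Proceeding row by row, every remaining vertex has real north and west angles and is real too. Thus $Z$ is real, contrary to our assumption. \qed

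\end{document}
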